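\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title{Approximating Multiplicatively Weighted Voronoi Diagrams:\\ A Short Proof by Incremental Painting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ weighted sites in $\R^d$, an $\eps$-approximate Multiplicatively Weighted Voronoi Diagram labels each cell of a cube-based subdivision with a site whose weighted distance is within a factor $1+\eps$ of the minimum throughout the cell. The main theorem of Gudmundsson, Seybold and Wong states that such a diagram with $2^{O(d)}n\log(1/\eps)/\eps^{d-1}$ cells and $O(d\log n+d^2\log(1/\eps))$ query time can be built in near-linear time.

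We give a short, deterministic proof. It also lowers the construction time, from $d^{O(d)}\log(n)/\eps^{(d+5)/2}$ times the size bound to $2^{O(d)}\log(n/\eps)/\eps$ times the size bound. The sites are inserted from heavy to light, and each one repaints a convex hull of points at which the current diagram is too poor. The proof rests on a count of grid diagonals and on a binary counter. It needs no pair decomposition, cones or coresets.
\end{abstract}

\section{Introduction}

A Voronoi Diagram records, for all points of space at once, which of the sites $s_1,\dots,s_n\in\R^d$ is nearest. In the Multiplicatively Weighted Voronoi Diagram (MWVD), site $s_i$ has a weight $w_i>0$ and its distance to $x$ is $\norm{x-s_i}/w_i$. On the line, the exact diagram consists of $O(n)$ intervals and takes $O(n\log n)$ time to compute~\cite{Aur86}. That settles the case $d=1$, and we assume $d\ge2$. Already in the plane, the exact diagram can have quadratic size~\cite{AE84}.

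\paragraph*{Cube-based Approximate Voronoi Diagrams.}
An \emph{$\eps$-AMWVD} subdivides a bounding cube into cells, each a cube or the difference of two cubes; the outside of the bounding cube is one more cell. Every cell is labeled with one site, which must be nearest up to a factor $1+\eps$ for all points of the cell. As in~\cite{GSW24}, $O_d$ and $\Omega_d$ hide factors $2^{O(d)}$, $O_D$ hides factors $d^{O(d)}$, and $O$ hides absolute constants. Logarithms in bounds are taken to be at least $1$.

Har-Peled~\cite{HP01} introduced such diagrams for unweighted sites. Arya and Malamatos~\cite{AM02} achieved linear size, and Arya, Malamatos and Mount~\cite{AMM09} obtained $O_D(n\log(1/\eps)/\eps^{d-1})$ cells. Har-Peled and Kumar~\cite{HK15} gave a construction for weighted sites with $O_D(n\log^{d+2}(n)/\eps^{2d+2}+n/\eps^{d(d+1)})$ cells. The bounds of Gudmundsson, Seybold and Wong~\cite{GSW24} are shown in Table~\ref{tab}. Their approach refines intersections of Apollonian balls, called cores, and counts the resulting cubes with a surface-area estimate. To reach near-linear time, it computes bisector coresets from cones and a Semi-Separated Pair Decomposition. We know of no other proof of these bounds.

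\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}\hline
Source & Technique & Size bound & Time over size bound\\\hline
\cite{GSW24} & Cores, coresets & $O_d(n\log(1/\eps)/\eps^{d-1})$ & $O_D(\log(n)/\eps^{(d+5)/2})$\\
Theorem~\ref{thm:main} & Painting & $O_d(n\log(1/\eps)/\eps^{d-1})$ & $O_d(\log(n/\eps)/\eps)$\\\hline
\end{tabular}
\caption{Bounds for $\eps$-AMWVDs. The query time is $O(d\log n+d^2\log(1/\eps))$ in both rows.}\label{tab}
\end{table}

\paragraph*{Contribution and Paper Organization.}
We prove the main result of~\cite{GSW24}, with a better construction time, by one incremental algorithm. The diagram of the heavier sites is the only search structure that it consults. Section~\ref{sec:hull} shows how to cover a point set with few cubes that hardly leave its convex hull. Section~\ref{sec:scales} assigns $O(\log(1/\eps))$ distance scales to each site. In Section~\ref{sec:algo}, a new site samples the current diagram at its scales and paints the hull of the samples at which it is needed. This completes the proof.

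Section~\ref{sec:lower} is not part of that proof. It concerns the separate lower bound $\Omega_d(\log(1/\eps)/\eps^{d-1})$ that~\cite{GSW24} states for a two-site instance. We do not reprove that bound, because it does not hold as stated. We prove it without the logarithm.

\paragraph*{Relation to earlier work.}
Two ideas come from~\cite{GSW24}: a site is compared only with heavier sites, which yields convexity, and lighter sites take priority where regions overlap. Overlaying exponential grids in a compressed QuadTree goes back to~\cite{HP01}. Lemma~\ref{lem:hull} is a point-set relative of the bound of Arya and Mount~\cite{AM00} on the number of cubes crossing a convex boundary, and its proof is the familiar count of an antichain in a grid. Lemma~\ref{lem:scales} applies the ruler pattern of a binary counter to a task that is usually left to hierarchical nets~\cite{HM06}.

Lemma~\ref{lem:scales} also closes a gap. In~\cite[Section~3]{GSW24}, cores are made bounded by requiring a site to beat every later site by a factor $1+\eps_S$, and these losses can add up. Give all sites the same weight and put the $i$-th one on a ray from $q$, at distance $(1+\eps_S/4)^i$. Then $q$ is far outside every core and receives the last site, which is worse than the first by a factor $(1+\eps_S/4)^{n-1}$. Our choice of scales prevents such chains.

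\section{Preliminaries}\label{sec:prelim}

A \emph{canonical cube} is a set $2^\ell(z+[0,1)^d)$ with $\ell\in\mathbb Z$ and $z\in\mathbb Z^d$. Two canonical cubes are nested or disjoint. We use a real RAM with square roots and the usual operations for canonical QuadTrees: floor, logarithm, and the smallest canonical interval containing two non-negative numbers~\cite[Chapter~2]{HP11}. See~\cite{BCHR26} for a discussion of this model.

The unit ball has volume at most $(2\pi e/d)^{d/2}$, and a cube of diameter $\delta$ has volume $(\delta/\sqrt d)^d$. Hence a ball of radius $O(\delta)$ meets only $O_d(1)$ canonical cubes of diameter $\delta$. A search through adjacent cubes lists them in $O_d(1)$ time.

\subsection{Painting Cubes}\label{sec:paint}

We maintain a labeling $\lambda:\R^d\to\{1,\dots,n\}$, initially $\lambda\equiv1$. To \emph{paint} a canonical cube $C\subseteq[0,1)^d$ with $i$ is to set $\lambda:=i$ on $C$. The following implementation is standard~\cite[Chapter~2]{HP11}.

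Every canonical cube is an interval of the $z$-order, in which a comparison takes $O(d)$ time. We keep the breakpoints of $\lambda$ along this order in a balanced search tree. Painting deletes the breakpoints inside an interval and inserts two. With $N$ painted cubes in total, painting a cube or evaluating $\lambda$ takes $O(d\log N)$ amortized time.

In the end we need a subdivision. A compressed QuadTree with $O(N)$ nodes, among them $N$ given canonical cubes, can be built in $O_d(N\log N)$ time~\cite[Lemma~2.11]{HP11}. Build it for the painted cubes, and give each branching node all $2^d$ of its half-size subcubes as children. The leaves, and the differences between a node and its only child, partition $[0,1)^d$ into $O(2^dN)$ cells. Each cell is contained in or disjoint from each painted cube, so $\lambda$ is constant on it. Each cell consists of at most two intervals of the $z$-order, so binary search locates a point in $O(d\log(2^dN))$ time.

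\subsection{Weighted Distances}

Of coinciding sites we keep a heaviest one, and we sort the sites so that $w_1\ge\dots\ge w_n$. Let
\[
f_i(x):=\norm{x-s_i}/w_i,\qquad F_i(x):=\min_{j\le i}f_j(x).
\]
We need two facts, for $j\le i$ and all $x,y\in\R^d$:
\begin{gather}
|f_j(x)-f_j(y)|\le\norm{x-y}/w_i,\quad\text{and in particular}\quad|f_j(x)-f_j(s_i)|\le f_i(x);\label{eq:lip}\\
f_i^2-f_j^2\ \text{ is convex.}\label{eq:convex}
\end{gather}
The first is the triangle inequality. The second holds because the quadratic part of $f_i^2-f_j^2$ is $(w_i^{-2}-w_j^{-2})\norm{x}^2$.

Fix $\eps\in(0,1)$. Let $E:=1+\eps/2$, and let $\eta$ be the power of two in $(\eps/2048,\,\eps/1024]$. Then $E(1+2\eta)\le1+\eps\le2$.

\section{Covering a Convex Hull with Few Cubes}\label{sec:hull}

The next lemma is the source of the exponent $d-1$.

\begin{lemma}[Hull]\label{lem:hull}
Let $W$ be a canonical cube and $X\subseteq W$ a finite set. In $O_d(|X|+\eta^{-d})$ time one can compute a set $\mathsf{Hull}(W,X)$ of $O_d(\eta^{-(d-1)})$ canonical subcubes of $W$ that cover $X$. Each has diameter at least $\eta\diam W$, and all of its points are within distance $\eta\diam W$ of $\conv X$.
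\end{lemma}

\begin{proof}
For $k=1,2,4,\dots,1/\eta$, cut $W$ into a grid of $k^d$ cubes. Call a cube \emph{occupied} if it meets $X$. For $\sigma\in\{-1,1\}^d$, a \emph{$\sigma$-diagonal} is a maximal sequence of cubes of one grid in which each step adds $\sigma$ to the grid coordinates. Every $\sigma$-diagonal starts at one of $d$ facets of $W$, so the grid has at most $dk^{d-1}$ of them. Call a cube \emph{exposed} if, for some $\sigma$, it is the last occupied cube of its $\sigma$-diagonal. The grid has at most $2^ddk^{d-1}$ exposed cubes, and a scan of the diagonals finds them in $O_d(k^d)$ time.

If $X$ is empty, return no cube. Otherwise start with $W$, and repeatedly replace any exposed cube that is not in the finest grid by its occupied children. The resulting cubes cover $X$. Since $d\ge2$, their number is at most $1+2^d\sum_k2^ddk^{d-1}=O_d(\eta^{-(d-1)})$.

A resulting cube of the finest grid is occupied and has diameter $\eta\diam W$, so it satisfies the distance bound. Any other resulting cube $Q$ is occupied but not exposed. We claim that $Q\subseteq\conv X$. Let $x\in Q$ and $v\in\R^d$, and choose $\sigma$ with $\sigma_lv_l\ge0$ for all $l$. A later cube on the $\sigma$-diagonal of $Q$ contains a point $y\in X$. Then $\sigma_l(y_l-x_l)\ge0$ for all $l$, so $\langle v,y\rangle\ge\langle v,x\rangle$. Thus no hyperplane strictly separates $x$ from $X$.
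\end{proof}

\section{Few Scales per Site: A Binary Counter}\label{sec:scales}

Suppose that every $i\ge2$ has a \emph{parent} $p(i)<i$. The algorithm will choose the parents; in this section they are arbitrary. Define edge lengths and depths by
\[
e_i:=f_{p(i)}(s_i)>0,\qquad \tau_1:=0,\qquad \tau_i:=\tau_{p(i)}+e_i .
\]
By~\eqref{eq:lip} we have $f_{p(i)}\le f_i+e_i$ everywhere. So where $f_i\ge e_i/\eta$, the parent can stand in for $i$ at a small loss. To keep such losses from accumulating, we make each site responsible for one additional scale.

A \emph{scale} is a number $2^\ell$ with $\ell\in\mathbb Z$. Let $u_i$ be the largest scale that has an integer multiple in $(\tau_{p(i)},\tau_i]$. This is the highest bit that changes when $e_i$ is added to $\tau_{p(i)}$, so it takes constant time to find. The scales and the \emph{domain} of site $i\ge2$ are
\begin{align*}
T_i&:=\{\text{scales }t:\ e_i/24\le t\le e_i/\eta\}\ \cup\ \{u_i/\eta\},\\
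D_i&:=\{f_i\le e_i/8\}\ \cup\ \bigcup_{t\in T_i}\{t\le f_i\le3t\}.
\end{align*}
We set $D_1:=\R^d$. Note that $|T_i|=O(\log(1/\eps))$.

\begin{lemma}[Domains suffice]\label{lem:scales}
For every $i$ and $x\in\R^d$ there is an $a\le i$ with $x\in D_a$ and $f_a(x)\le(1+2\eta)F_i(x)$.
\end{lemma}

\begin{proof}
Choose $j\le i$ with $f_j(x)=F_i(x)$. If $x=s_j$, take $a=j$. Otherwise let $t$ be the scale with $t\le f_j(x)<2t$. Follow parents, starting at $j$, and stop at the first index $a$ such that $a=1$ or $(\tau_{p(a)},\tau_a]$ contains an \emph{odd} multiple of $\eta t$. The interval $(\tau_a,\tau_j]$ contains no odd multiple of $\eta t$, so its length is less than $2\eta t$. Summing $f_{p(k)}\le f_k+e_k$ along the path gives
\[
t\le f_j(x)\le f_a(x)\le f_j(x)+2\eta t\le\min\{3t,\ (1+2\eta)F_i(x)\}.
\]
It remains to show $x\in D_a$, which is clear for $a=1$. Let $a\ge2$. If $t<e_a/24$, then $f_a(x)\le e_a/8$. If $e_a/24\le t\le e_a/\eta$, then $t\in T_a$. If $t>e_a/\eta$, then $(\tau_{p(a)},\tau_a]$ is shorter than $\eta t$, and the odd multiple is its only multiple of $\eta t$. Hence $u_a=\eta t$, and again $t\in T_a$.
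\end{proof}

\section{Computing the Diagram by Incremental Painting}\label{sec:algo}

\subsection{Inserting a Site}

Start with $\lambda\equiv1$ and call $\mathsf{Insert}(i)$ for $i=2,\dots,n$.

\medskip\noindent$\mathsf{Insert}(i)$:
\begin{enumerate}
\item Set $p(i):=\lambda(s_i)$ and compute $e_i$, $\tau_i$ and $T_i$.
\item\label{st:inner} Collect the canonical cubes with diameter in $(w_ie_i/16,\,w_ie_i/8]$ that meet $\{f_i\le e_i/8\}$.
\item\label{st:block} For each $t\in T_i$, call a canonical cube a \emph{block} if it has diameter in $(w_it/4,\,w_it/2]$ and meets $\{t\le f_i\le3t\}$. Cut each block $W$ into $(32/\eta)^d$ equal \emph{test cubes}. Let $X$ be the set of those centers $c$ of test cubes with
\begin{equation}\label{eq:test}
f_{\lambda(c)}(c)>E\,\bigl(f_i(c)-\eta t\bigr),
\end{equation}
and collect the cubes of $\mathsf{Hull}(W,X)$.
\item Paint all collected cubes with $i$.
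\end{enumerate}

We have $f_i\le e_i/4$ on the cubes of Step~\ref{st:inner}, and $t/2\le f_i\le4t$ on the blocks of scale $t$. A cube collected in such a block has diameter more than $\eta w_it/4$. In both steps it follows that
\begin{equation}\label{eq:near}
\text{a cube $C$ painted with $i$ lies within distance $16\diam(C)/\eta$ of $s_i$.}
\end{equation}

\subsection{Correctness}

We show by induction that, once the first $i$ sites are inserted,
\begin{equation}\label{eq:inv}
f_{\lambda(x)}(x)\le E\,f_j(x)\qquad\text{for all }j\le i\text{ and }x\in D_j .
\end{equation}
By Lemma~\ref{lem:scales}, this invariant implies
\begin{equation}\label{eq:apx}
f_{\lambda(x)}(x)\le E(1+2\eta)F_i(x)\le(1+\eps)F_i(x)\le2F_i(x)\qquad\text{for all }x\in\R^d.
\end{equation}
The case $i=1$ is trivial. In the next two lemmas, $\lambda$ is the labeling just before $\mathsf{Insert}(i)$, so \eqref{eq:inv} and~\eqref{eq:apx} hold with $i-1$ in place of $i$.

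\begin{lemma}[Painting is safe]\label{lem:safe}
If $\mathsf{Insert}(i)$ paints $x$, then $f_i(x)\le E\,f_j(x)$ for all $j<i$.
\end{lemma}

\begin{proof}
Suppose $x$ lies in a cube of Step~\ref{st:inner}. By~\eqref{eq:apx} we have $e_i\le2f_j(s_i)$. Then~\eqref{eq:lip} gives $f_j(x)\ge e_i/2-f_i(x)\ge e_i/4\ge f_i(x)$.

Now suppose $x$ lies in a cube of $\mathsf{Hull}(W,X)$, for a block $W$ of scale $t$. For $c\in X$, combining \eqref{eq:test} with~\eqref{eq:apx} gives $f_i(c)-\eta t<(1+2\eta)f_j(c)$. If $f_j(c)\le f_i(c)$, then both values are at most $4t$ and they differ by at most $9\eta t$. So in any case
\[
f_i^2-f_j^2\le72\,\eta t^2
\]
on $X$. By~\eqref{eq:convex}, the same bound holds on $\conv X$. There $f_i+f_j\ge t/2$, and hence $f_i-f_j\le144\,\eta t$. The point $x$ is within distance $\eta w_it/2$ of $\conv X$, so~\eqref{eq:lip} yields
\[
f_i(x)-f_j(x)\le145\,\eta t\le290\,\eta f_i(x)\le\tfrac{\eps}{3}f_i(x).
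\]
Thus $f_i(x)\le f_j(x)/(1-\eps/3)\le E\,f_j(x)$.
\end{proof}

\begin{lemma}[Violations are painted]\label{lem:cover}
If $x\in D_i$ and $f_{\lambda(x)}(x)>E\,f_i(x)$, then $\mathsf{Insert}(i)$ paints $x$.
\end{lemma}

\begin{proof}
If $f_i(x)\le e_i/8$, then Step~\ref{st:inner} covers $x$. Otherwise $t\le f_i(x)\le3t$ for some $t\in T_i$, and $x$ lies in a test cube $Q$ of a block $W$ of scale $t$. Note that $\diam Q\le\eta w_it/64$.

We claim that $\lambda$ is constant on $Q$. If not, some $j<i$ has painted a cube inside $Q$. By~\eqref{eq:near} we get $\norm{x-s_j}\le17\diam(Q)/\eta<w_it/2$, so $f_j(x)<t/2$. Then~\eqref{eq:apx} gives $f_{\lambda(x)}(x)<t\le f_i(x)$, a contradiction.

So the center $c$ of $Q$ has $\lambda(c)=\lambda(x)$. Applying~\eqref{eq:lip} twice, we obtain
\[
f_{\lambda(c)}(c)\ge f_{\lambda(x)}(x)-\eta t/2>E\,f_i(x)-\eta t/2\ge E\,\bigl(f_i(c)-\eta t\bigr).
\]
Hence $c\in X$, and a cube of $\mathsf{Hull}(W,X)$ contains $c$. This cube is canonical and larger than $Q$, so it contains $x$.
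\end{proof}

The two lemmas complete the induction. At a point painted by $\mathsf{Insert}(i)$, the new label is $i$ and Lemma~\ref{lem:safe} gives~\eqref{eq:inv}. At any other point the label is unchanged, so~\eqref{eq:inv} persists for $j<i$, and it holds for $j=i$ by Lemma~\ref{lem:cover}.

\subsection{Size and Running Time}

Section~\ref{sec:paint} requires all painted cubes to lie in $[0,1)^d$. To ensure this, first scale and translate the input so that all sites are within distance $\eta/(20n)$ of the center of $[0,1)^d$. The depth $\tau_i$ is a sum of fewer than $n$ distances between sites, each divided by a weight that is at least $w_i$. Thus $w_i\tau_i\le\eta/10$. Since $e_i,u_i\le\tau_i$, every $t\in T_i$ is at most $\tau_i/\eta$. So all blocks and painted cubes of site $i$ are within distance $4w_i\tau_i/\eta\le2/5$ of $s_i$, which is enough.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$. For any $n$ weighted sites in $\R^d$, an $\eps$-AMWVD of size $O_d(n\log(1/\eps)/\eps^{d-1})$ can be computed deterministically in time
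\[
O_d\bigl(n\log(1/\eps)\log(n/\eps)/\eps^{d}\bigr).
\]
The cell containing a query point, and its label, can be found in $O(d\log n+d^2\log(1/\eps))$ time.
\end{theorem}

\begin{proof}
The final labeling is $\eps$-approximate by~\eqref{eq:apx}. By the packing bound of Section~\ref{sec:prelim}, each site has $O_d(1)$ cubes in Step~\ref{st:inner}, and $O_d(1)$ blocks for each of its $O(\log(1/\eps))$ scales. Each block contributes $O_d(1/\eps^{d-1})$ cubes by Lemma~\ref{lem:hull}. So $N=O_d(n\log(1/\eps)/\eps^{d-1})$ cubes are painted, and $\log(2^dN)=O(\log n+d\log(1/\eps))$.

The time is dominated by the $O_d(1/\eps^d)$ evaluations of $\lambda$ per block, each of which costs $O(d\log N)$. Section~\ref{sec:paint} turns $\lambda$ into a subdivision with the stated size and query time.
\end{proof}

The construction time is $O_d(\log(n/\eps)/\eps)$ times the size bound. As $\log(n/\eps)/\eps=O(\log(n)/\eps^2)$, this is within the factor $O_D(\log(n)/\eps^{(d+5)/2})$ of~\cite{GSW24}.

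\section{On the Lower Bound for Diagram Size}\label{sec:lower}

In this section, cells are axis-aligned, possibly unbounded, boxes. A difference of two cubes splits into at most $2d$ boxes, so lower bounds carry over to cube-based diagrams.

The theorem in~\cite[Section~4]{GSW24} asserts that $\Omega_d(\log(1/\eps)/\eps^{d-1})$ boxes are needed for two sites with weights $1$ and $(1+\eps)^2$ at distance $1+(1+\eps)^2$. Its proof takes the radii of the Apollonian balls with ratios $(1+\eps)^2$ and $(1+\eps)^3$ to differ by a factor $1+\eps$, but this factor tends to $3/2$. In fact cubes may grow quadratically with their distance from the pair, as they do in~\cite{AM02}, and the logarithm disappears.

\begin{proposition}
For fixed $d\ge2$ and $\eps\le1/2$, the two sites above have an $\eps$-approximate diagram with $O(1/\eps^{d-1})$ boxes.
\end{proposition}

\begin{proof}
Constants in this proof depend on $d$. Let $a$ be the light site and $b$ the heavy one, with weighted distances $f_a$ and $f_b$. The ball $B=\{f_a\le f_b\}$ lies within distance $2/\eps$ of $a$. Cover it by a box made of $O(1)$ canonical cubes of diameter $\Theta(1/\eps)$, and label the outside with $b$. Recursively split every cube on which neither label is valid throughout.

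Let $Q$ be a split cube of diameter $\delta$. The function $g=\ln(f_a/f_b)$ takes values above $\ln(1+\eps)$ and below $-\ln(1+\eps)$ on $Q$. So it varies by at least $\eps$ and vanishes at some $z\in Q$. Put $r=\norm{z-a}$. Then $1\le r\le\norm{z-b}$. We have
\[
\norm{\nabla g(x)}=\frac{\norm{a-b}}{\norm{x-a}\,\norm{x-b}} .
\]
If $\delta\le r/2$, this is at most $16/r^2$ on $Q$, so $r^2\le16\delta/\eps$. If $\delta>r/2$, then $r^2<4\delta^2=O(\delta/\eps)$.

Hence $\delta=\Omega(\eps)$, and the split cubes of diameter $\delta$ lie in a grid around $a$ with $k=O(1/\sqrt{\eps\delta})$ cubes per side. They meet $B$ but are not contained in it. As in the proof of Lemma~\ref{lem:hull}, each is therefore the last cube that meets $B$ on some diagonal, and there are $O(k^{d-1})$ of them. The sum over all diameters $\delta=\Omega(\eps)$ is geometric and equals $O(1/\eps^{d-1})$.
\end{proof}

Without the logarithm, the lower bound does hold. We follow the volume argument of Arya and Malamatos~\cite{AM02}, and measure boxes in the $\ell_1$-norm to keep the loss at $2^{O(d)}$.

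\begin{proposition}
For $n,d\ge2$ and $\eps\le1/4$, there are $n$ sites of unit weight for which every $\eps$-approximate diagram has $\Omega_d(n/\eps^{d-1})$ boxes.
\end{proposition}

\begin{proof}
Take the sites $\pm v$ with $v=(1,\dots,1)/\sqrt d$. We use $\norm{x+v}^2-\norm{x-v}^2=4\langle v,x\rangle$ and $(1+\eps)^2\le1+3\eps$. Let $P=\{x:\langle v,x\rangle=-2\eps,\ \norm x\le1\}$. On $P$ we have $\norm{x-v}^2-\norm{x+v}^2=8\eps>3\eps\norm{x+v}^2$, so all of $P$ must be labeled $-v$.

A box that contains $x,y\in P$ also contains their coordinate-wise maximum $z$, and $\norm z\le\sqrt2$. Since $-v$ is a valid label at $z$,
\[
-8\eps+2\norm{x-y}_1/\sqrt d=4\langle v,z\rangle\le3\eps\norm{z-v}^2\le18\eps .
\]
Thus $\norm{x-y}_1\le13\eps\sqrt d$.

Now drop the last coordinate. The set $P$ is a $(d-1)$-ball of radius at least $1/2$, so its image has volume at least $d^{-d/2}$. The part of $P$ in one box has an image of volume at most $(26\eps\sqrt d)^{d-1}/(d-1)!$. Therefore $\Omega_d(1/\eps^{d-1})$ boxes carry the label $-v$. For general $n$, use $\lfloor n/2\rfloor$ translates of the pair that are far apart, and one more distant site if $n$ is odd.
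\end{proof}

The size in Theorem~\ref{thm:main} is thus optimal up to a factor $O_d(\log(1/\eps))$. We leave open whether this factor is needed for large $n$.

\end{document}
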